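# Can every c.c.c. forcing be continuum-Knaster?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, from the consistency of ZFC alone, that $2^{\aleph_0}=\aleph_2$ can hold while every c.c.c. forcing notion is $2^{\aleph_0}$-Knaster. In particular, c.c.c. times $2^{\aleph_0}$-c.c. is then $2^{\aleph_0}$-c.c. More generally, for any regular uncountable $\mu$, we can have $2^{\aleph_0}=\mu^+$ while every $\mu$-c.c. forcing notion is $2^{\aleph_0}$-Knaster. The bound $\mu$ is best possible.

## §0 Introduction

Todorcevic asked whether there must be a c.c.c. forcing notion and a $2^{\aleph_0}$-c.c. one whose product fails the $2^{\aleph_0}$-c.c. Under CH there are such [Ga], and in ZFC the $\mathrm{cf}(2^{\aleph_0})$-c.c. is not productive [To85]. Shelah [Sh481, 1.4] obtained a negative answer with regular continuum by making a Ramsey cardinal the continuum. He announced there (1.7) that a weakly compact cardinal suffices. In his model the continuum is weakly inaccessible.

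We improve this in four respects (Theorem 1.8).

1. No large cardinal is used.
2. Over a model of GCH, the continuum can be any regular uncountable $\lambda$ which is not the successor of a cardinal of cofinality $\aleph_0$. For example, it can be $\aleph_2$. Successors of regulars are asked about at the end of the arXiv version of [Sh481].
3. The c.c.c. factor is shown to be $\lambda$-Knaster, which implies the statement on products.
4. For $\lambda=\mu^+$ with $\mu$ regular, "c.c.c." can be weakened to "$\mu$-c.c.". By [To85] it cannot be weakened further.

Shelah deduces the product statement from clause (c) of his theorem: among $2^{\aleph_0}$ nonzero members of a $2^{\aleph_0}$-c.c. Boolean algebra, some $\aleph_1$ generate a proper filter. We do not obtain this clause, and in §2 we show that it requires a large cardinal. We also show there that the restriction in item 2 cannot simply be dropped.

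Our proof looks only at the factor with the smaller chain condition. We show that a failure of the Knaster property yields one of two configurations, each recurring cofinally often in the iteration. From either one we can force a large antichain.

Several ideas are borrowed. Forcing a homogeneous set along a sequence of copies, and choosing the iteration generically, come from [Sh481, 1.4, 1.8]. Dividing each initial segment into few homogeneous sets comes from [Sh546]. Claim 1.2 is a relative form of the semi-Cohen property of [BJZ]. The use of a maximal linked set in $(*)_3$ below is the usual elementary submodel proof of the Erdős–Rado theorem.

$$*\qquad*\qquad*$$

We leave the following open.

**A Question.** Is "c.c.c. $\times\,2^{\aleph_0}$-c.c. is $2^{\aleph_0}$-c.c." consistent with MA $+\ 2^{\aleph_0}=\aleph_2$?

**B Question.** Is it consistent with $2^{\aleph_0}=\aleph_{\omega+1}$? (See 2.2.)

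### Preliminaries

**0.A** $q\le p$ means that $q$ is stronger, and forcing notions have a weakest element. A set of conditions is *linked* if its members are pairwise compatible. A forcing notion is *$\lambda$-Knaster* if every set of $\lambda$ conditions has a linked subset of cardinality $\lambda$. $\mathrm{Fn}(X,k)$ is the set of finite partial functions from $X$ to $k$, ordered by reverse inclusion. Names for ordinals and for subsets of ground model sets are nice names. $\chi$ is a large enough regular cardinal.

**0.B** For a finite support c.c.c. iteration and a generic $G_\beta\subseteq P_\beta$, let
$$P_\gamma/G_\beta=\{p\in P_\gamma:p\restriction\beta\in G_\beta\}.$$
This is c.c.c. in $V[G_\beta]$.

**0.C** Suppose $P\in N\prec(H(\chi),\in)$, $P$ is c.c.c. and $G\subseteq P$ is generic. Then $N[G]\prec H(\chi)^{V[G]}$ and $N[G]\cap V=N$. Also, $G\cap N$ is a filter on $P\cap N$ which meets every dense subset of $P$ belonging to $N$.

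## §1 Consistency of "$\mu$-c.c. implies $2^{\aleph_0}$-Knaster"

Throughout this section we assume
$$\aleph_0<\mu=\mathrm{cf}(\mu)<\lambda=\lambda^{<\lambda},\qquad |\alpha|^{<\mu}<\lambda\ \text{ for all }\alpha<\lambda. \tag{$\otimes$}$$
A *$\mu$-model* is an $N\prec(H(\chi),\in)$ with $|N|<\mu$, $\mu\in N$ and $N\cap\mu\in\mu$. For a family $Q$ of finite subsets of $\mu\times\omega$, put $Q[\delta]=\{f\in Q:f\subseteq\delta\times\omega\}$.

**1.1 Definition.** $\mathcal K$ is the family of finite support iterations $\bar Q=\langle P_\gamma,\dot Q_\beta:\gamma\le\ell,\beta<\ell\rangle$, with $\ell\le\lambda$, satisfying the following.

(a) $\dot Q_\beta$ names a nonempty family of finite subsets of $\mu\times\omega$ which is closed under subsets and is c.c.c. under reverse inclusion. The members of $P_\gamma$ are the finite partial functions $p$ on $\gamma$ such that each $p(\beta)$ is an actual finite set and $p\restriction\beta\Vdash p(\beta)\in\dot Q_\beta$.

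(b) Every $\gamma<\ell$ is bounded or filtered, where:

- $\gamma$ is *bounded* if $\Vdash\dot Q_\gamma=\dot Q_\gamma[\delta]$ for some $\delta<\mu$.
- $\gamma$ is *filtered* if there is an increasing continuous $\langle\alpha_\delta:\delta<\mu\rangle$ with limit $\gamma$ such that, for every limit $\delta<\mu$, $P_{\gamma+1}$ forces: "$Q_\gamma[\delta]\in V[G_{\alpha_\delta}]$, and the generic filter on $Q_\gamma$ meets every dense subset of $Q_\gamma[\delta]$ from $V[G_{\alpha_\delta}]$".

**1.2 Claim.** Let $\bar Q\in\mathcal K$ have length $\ell$, let $\beta<\ell$ be bounded, and let $N$ be a $\mu$-model with $\bar Q,\beta\in N$. If $G\subseteq P_\ell$ is generic, then $G\cap N$ is generic for $N\cap(P_\ell/G_\beta)$ over $V[G_\beta]$.

*Proof.* Fix $G_\beta$. We show by induction on $\gamma\in N\cap[\beta,\ell]$ that every dense $D\subseteq N\cap(P_\gamma/G_\beta)$ from $V[G_\beta]$ is predense in $P_\gamma/G_\beta$. For $\gamma=\beta$ this is trivial.

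*Limit step.* Let $p\in P_\gamma/G_\beta$, and choose $\gamma_0\in N\cap[\beta,\gamma)$ above $\mathrm{Dom}(p)\cap N$. The restrictions to $\gamma_0$ of members of $D$ are dense in $N\cap(P_{\gamma_0}/G_\beta)$. So for some $q\in D$, the conditions $q\restriction\gamma_0$ and $p\restriction\gamma_0$ are compatible in $P_{\gamma_0}/G_\beta$. Since $\mathrm{Dom}(p)\cap\mathrm{Dom}(q)\subseteq\gamma_0$, also $p$ and $q$ are compatible.

*From $\gamma$ to $\gamma+1$.* Let $G_{\gamma+1}\supseteq G_\beta$ be generic and let $\delta=N\cap\mu$. Reading $q(\gamma)$ as $\emptyset$ when it is undefined, put
$$D'=\{q(\gamma):q\in D,\ q\restriction\gamma\in G_\gamma\}\subseteq Q_\gamma[\delta].$$
Then $D'$ is dense in $Q_\gamma[\delta]$.

[Why? If $f\in Q_\gamma[\delta]$ then $f\in N$, so some $r\in G_\gamma\cap N$ forces $f\in\dot Q_\gamma$. The set $\{q\restriction\gamma:q\in D,\ q(\gamma)\supseteq f\}$ is dense below $r$ in $N\cap(P_\gamma/G_\beta)$. By the induction hypothesis $G_\gamma$ meets it.]

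If $\gamma$ is bounded, then $Q_\gamma=Q_\gamma[\delta]$ by elementarity. Otherwise $\gamma>\beta$, and $N$ contains a sequence witnessing that $\gamma$ is filtered. Then $N\cap\gamma\subseteq\alpha_\delta$, so $D'\in V[G_{\alpha_\delta}]$. In both cases the generic filter on $Q_\gamma$ meets $D'$. Hence $G_{\gamma+1}$ meets $D$. $\square_{1.2}$

We now describe the iterands which will add antichains.

**1.3 Definition.** 1) A *pattern* is a triple $(R,O,k)$ such that:

- $R$ is a forcing notion whose set of members is an ordinal $<\mu$, and $k\in\{1,2\}$;
- $O\subseteq R\times R$ is symmetric and closed under strengthening either coordinate;
- for every $t\in R$ there are $t^0,t^1\le t$ with $(t^0,t^1)\in O$.

For $\eta<\mu$ let $R_\eta=R\times\mathrm{Fn}(\eta,k)$. Given $\xi<\eta$, the conditions $(s,\rho)\in R_\xi$ and $(t,\sigma)\in R_\eta$ are *joined* if $(s,t)\in O$, $\xi\in\mathrm{Dom}(\sigma)$ and $\sigma(\xi)=0$. Filters on $R_\xi$ and $R_\eta$ are joined if they contain joined conditions.

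2) Fix $\bar Q\in\mathcal K$ of length $\ell$, an ordinal $\alpha_*\le\ell$, a condition $p^*\in P_{\alpha_*}$, and a $P_{\alpha_*}$-name which $p^*$ forces to be a pattern. For $\alpha_*\le\alpha\le\ell$, a $P_\ell$-name $\dot h$ is *$\eta$-fresh over $\alpha$* if $p^*$ forces:

- $\dot h$ is a filter on $R_\eta$, generic over $V[G_\alpha]$;
- for every $r\in R_\eta$, some member of $P_\ell/G_\alpha$ forces $r\in\dot h$.

Freshness persists when $\alpha$ is decreased, as long as $\alpha\ge\alpha_*$. If $\dot h$ is a $P_{\alpha'}$-name and $\alpha'\ge\alpha$, then its freshness depends only on $P_{\alpha'}$.

3) With the same data, a *run* of length $\zeta\le\mu$ consists of an increasing continuous sequence $\langle\alpha_\eta:\eta\le\zeta\rangle$ in $[\alpha_*,\ell]$ and names $\langle\dot h_\eta:\eta<\zeta\rangle$ such that, for every $\eta<\zeta$:

- $\dot h_\eta$ is a $P_{\alpha_{\eta+1}}$-name which is $\eta$-fresh over $\alpha_\eta$;
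- $\dot Q_{\alpha_\eta}=\dot C_\eta$.

Here $\dot C_\eta$, for $\eta\le\zeta$, is the following $P_{\alpha_\eta}$-name. Call $H\subseteq\eta$ a *clique* if the filters $h_\xi$, $\xi\in H$, are pairwise joined. If $p^*\in G$, then $C_\eta$ consists of the finite $f\subseteq\eta\times\omega$ all of whose sections $f^n=\{\xi:(\xi,n)\in f\}$ are cliques. If $p^*\notin G$, then $C_\eta=\{\emptyset\}$.

Below $p^*$, forcing with $C_\eta$ adds cliques $H_m$, $m<\omega$, such that every finite clique in $\eta$ is included in one of them. In particular they cover $\eta$. Moreover, $C_\eta$ becomes $\sigma$-centered: classify $f$ by the finite function which sends each $n$ with $f^n\ne\emptyset$ to the first $m$ with $f^n\subseteq H_m$.

In 1.4, 1.5 and the proof of 1.6 we fix a run of length $\zeta$ and work in $V[G_{\alpha_0}]$, where $p^*\in G_{\alpha_0}$. We write $P_\alpha$ for $P_\alpha/G_{\alpha_0}$, and $I_\eta$ for $[\alpha_\eta,\alpha_{\eta+1})$.

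**1.4 Definition.** 1) A *plan* is a finite partial function $d$ on $\zeta$ with $d(\eta)=(t^d_\eta,\sigma^d_\eta)\in R_\eta$. Plans are ordered as in the finite support product. Let $w(d)$ be the union of $\mathrm{Dom}(d)$ and the sets $\mathrm{Dom}(\sigma^d_\eta)$.

2) A condition $p\in P_{\alpha_\zeta}$ *realizes* $d$ if it forces $d(\eta)\in\dot h_\eta$ for all $\eta\in\mathrm{Dom}(d)$.

3) $d$ *certifies* a finite set $f$ if $f\subseteq\mathrm{Dom}(d)\times\omega$ and $d(\xi),d(\eta)$ are joined whenever $\xi<\eta$ lie in the same section of $f$. A condition realizing such a $d$ forces $f\in\dot C_\zeta$.

4) $(p,d)$ is *flexible at $\eta$* if one of the following holds:

- $\eta\notin\mathrm{Dom}(d)$ and $\mathrm{Dom}(p)\cap I_\eta=\emptyset$;
- $\eta\in\mathrm{Dom}(d)$, and for all $q\le p\restriction\alpha_\eta$ in $P_{\alpha_\eta}$ and all $r\le d(\eta)$, some extension of $q\cup(p\restriction I_\eta)$ in $P_{\alpha_{\eta+1}}$ forces $r\in\dot h_\eta$.

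This is preserved when $p\restriction\alpha_\eta$ is strengthened. *Flexible* means flexible at every $\eta<\zeta$.

**1.5 Claim.** 1) If $p$ realizes $d_0$ and forces $f\in\dot C_\zeta$, then there is a flexible $(p',d)$ such that $p'\le p$, $d\le d_0$ and $d$ certifies $f$.

2) If $(p,d)$ is flexible at every $\eta\ge\varepsilon$ and $d'\le d$, then some $p'\le p$ realizes $d'\restriction[\varepsilon,\zeta)$.

*Proof.* 1) The $h_\eta$ are filters, so after strengthening $p$ and $d_0$ we may assume that $d_0$ certifies $f$. It remains to obtain flexibility, which we do by induction on the length $\zeta$. The zero and limit cases are immediate, since conditions and plans are finite.

Let $\zeta=\eta+1$. We may assume $\eta\in\mathrm{Dom}(d_0)$. Take a generic $G_{\alpha_\eta}$ containing $p\restriction\alpha_\eta$. Consider the set of $r\in R_\eta$ which $p$ forces, in the quotient, to be outside $\dot h_\eta$. It belongs to $V[G_{\alpha_\eta}]$, so by the genericity of $\dot h_\eta$ it is not dense below $d_0(\eta)$. Choose $r^*\le d_0(\eta)$ with no extension in this set, and $q\le p\restriction\alpha_\eta$ forcing this fact. Apply the induction hypothesis to $q$ and $d_0\restriction\eta$. Then append $p\restriction I_\eta$ to the condition and $r^*$ to the plan.

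2) Go through the ordinals $\eta\in\mathrm{Dom}(d')\setminus\varepsilon$ in increasing order. At $\eta$, strengthen the part of the current condition below $\alpha_{\eta+1}$ so that it forces $d'(\eta)\in\dot h_\eta$. This is possible by flexibility if $\eta\in\mathrm{Dom}(d)$, and by freshness otherwise. $\square_{1.5}$

**1.6 Claim.** Suppose $\bar Q\in\mathcal K$ carries a run of length $\zeta\le\mu$, and the length of $\bar Q$ is $\alpha_\zeta<\lambda$. Then appending $\dot C_\zeta$ to $\bar Q$ gives a member of $\mathcal K$.

*Proof.* **Stage A: $C_\zeta$ is c.c.c.**

For $\zeta=0$ this is trivial. If $\zeta=\eta+1$, then $C_\eta$ has already been made $\sigma$-centered. So $C_\zeta$ is $\sigma$-centered too: classify $f$ further by $\{n:(\eta,n)\in f\}$.

Let $\zeta$ be a limit, and let $(p_i,f_i)\in P_{\alpha_\zeta}*\dot C_\zeta$ for $i<\omega_1$. By 1.5(1) we may assume that $(p_i,d_i)$ is flexible and $d_i$ certifies $f_i$. Put $w_i=w(d_i)$. After thinning out we have:

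- the $w_i$ have the same size and form a $\Delta$-system with root $w$;
- the order preserving map from $w_i$ onto $w_j$ fixes $w$, and carries $f_i$, $\mathrm{Dom}(d_i)$ and the functions $\sigma^{d_i}_\eta$ to the corresponding objects for $j$.

Ordinals matched by this map are called *twins*. Choose $\varepsilon<\zeta$ above $w$, and discard the index $i$ with $\varepsilon\in w_i$ if there is one. By 1.5(2), applied to the run up to $\varepsilon$, choose $q_i\le p_i\restriction\alpha_\varepsilon$ in $P_{\alpha_\varepsilon}$ realizing $d_i\restriction\varepsilon$. By the c.c.c., some generic $G_{\alpha_{\varepsilon+1}}$ contains uncountably many $q_i$.

In $V[G_{\alpha_{\varepsilon+1}}]$ the forcing $C_\varepsilon$ is $\sigma$-centered. Also, every finite power $R^m$ is c.c.c. there.

[Why? By freshness, for every $(t_1,\dots,t_m)\in R^m$ some member of $P_{\alpha_\zeta}/G_{\alpha_{\varepsilon+1}}$ forces $(t_l,\emptyset)\in\dot h_{\varepsilon+l}$ for $l=1,\dots,m$. Incompatible tuples give incompatible conditions, and the quotient is c.c.c.]

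So there are $i\ne j$ and $q\le q_i,q_j$ in $P_{\alpha_{\varepsilon+1}}$ such that:

- $q$ forces $(f_i\cup f_j)\cap(\varepsilon\times\omega)\in\dot C_\varepsilon$;
- for every $\eta\in\mathrm{Dom}(d_j)\setminus\varepsilon$ with twin $\eta'\in w_i$, the conditions $t^{d_j}_\eta$ and $t^{d_i}_{\eta'}$ are compatible in $R$.

Let $p$ be the union of $q$ with the restrictions of $p_i$ and $p_j$ to $[\alpha_{\varepsilon+1},\alpha_\zeta)$. These restrictions use disjoint sets of intervals $I_\eta$, so $p$ is a condition below $p_i$ and $p_j$. Let $d$ be the union of the restrictions of $d_i$ and $d_j$ to $(\varepsilon,\zeta)$. Then $(p,d)$ is flexible at every $\eta>\varepsilon$.

Define $d'\le d$ as follows. At each pair of twins in $\mathrm{Dom}(d)$, replace the two $R$-coordinates by a pair from $O$ lying below a common extension of them. For $\eta\in\mathrm{Dom}(d_j)\setminus\varepsilon$, extend $\sigma^{d_j}_\eta$ by the value $0$ on $\eta\cap(w_i\setminus w)$. Do the same with $i$ and $j$ interchanged. By 1.5(2), some $p'\le p$ realizes $d'$. It then realizes both $d_i$ and $d_j$.

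We check that $p'$ forces $f_i\cup f_j\in\dot C_\zeta$. Let $\xi<\eta$ belong to $f_i^n\cup f_j^n$. Up to symmetry, the only case not already covered is
$$\eta>\varepsilon,\qquad \eta\in f_j^n,\qquad \xi\in f_i^n\setminus f_j^n.$$
Then $\xi\notin w$, so $\sigma^{d'}_\eta(\xi)=0$. The twin $\eta'$ of $\eta$ belongs to $f_i^n$. If $\xi=\eta'$, then $(t^{d'}_\xi,t^{d'}_\eta)\in O$ by construction. Otherwise $(t^{d_i}_\xi,t^{d_i}_{\eta'})\in O$ and $t^{d'}_\eta\le t^{d_i}_{\eta'}$. Either way, $p'$ forces that $\dot h_\xi$ and $\dot h_\eta$ are joined.

**Stage B: $\alpha_\zeta$ is bounded or filtered.**

If $\zeta<\mu$ it is bounded. Let $\zeta=\mu$, and let $\delta<\mu$ be a limit. We have $C_\mu[\delta]=C_\delta\in V[G_{\alpha_\delta}]$. Let $\dot D$ be a $P_{\alpha_\delta}$-name of a dense subset of $C_\delta$, and let $(p,f)\in P_{\alpha_\mu}*\dot C_\mu$. We may assume that $(p,d)$ is flexible and $d$ certifies $f$. Put $u=\mathrm{Dom}(d)\setminus\delta$.

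Choose an order preserving $\pi:w(d)\to\delta$ which is the identity on $w(d)\cap\delta$. Let $d_1,f_1$ be the images of $d,f$ under $\pi$, with the $R$-coordinates unchanged. Then $d_1\le d\restriction\delta$, and $d_1$ certifies $f_1$.

We apply 1.5 to the run up to $\delta$. First extend $p\restriction\alpha_\delta$ to realize $d_1$. Next decide an extension of $f_1$ in $\dot D$, and then use 1.5(1). This gives $p_2\le p\restriction\alpha_\delta$ in $P_{\alpha_\delta}$, a set $f_2\supseteq f_1$, and a plan $d_2\le d_1$ with domain included in $\delta$, such that
$$p_2\Vdash f_2\in\dot D,\qquad (p_2,d_2)\text{ is flexible},\qquad d_2\text{ certifies }f_2.$$
The pair $\big(p_2\cup p\restriction[\alpha_\delta,\alpha_\mu),\ d_2\cup d\restriction u\big)$ is flexible as well.

Define $d_3\le d_2\cup d\restriction u$ as follows. For each $\eta\in u$, choose $(t^{d_3}_{\pi(\eta)},t^{d_3}_\eta)\in O$ with both coordinates below $t^{d_2}_{\pi(\eta)}$. This is legitimate since $t^{d_2}_{\pi(\eta)}\le t^d_\eta$. Also extend $\sigma^d_\eta$ by the value $0$ on $\mathrm{Dom}(d_2)\setminus\mathrm{Dom}(\sigma^d_\eta)$.

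Then $d_3$ certifies $f\cup f_2$.

[Why? As $d_3\le d,d_2$ and $f\cap(\delta\times\omega)\subseteq f_2$, we need only consider $\xi\in f_2^n$ and $\eta\in f^n\cap u$. Note that $\pi(\eta)\in f_2^n$. If $\xi=\pi(\eta)$, the $R$-coordinates form a pair in $O$ by construction. Otherwise they do because $(t^{d_2}_\xi,t^{d_2}_{\pi(\eta)})\in O$.

If $\xi\notin\mathrm{Dom}(\sigma^d_\eta)$, then $\sigma^{d_3}_\eta(\xi)=0$ by construction. Otherwise $\xi=\pi(\xi)<\pi(\eta)$, and $\sigma^d_\eta(\xi)=\sigma^{d_2}_{\pi(\eta)}(\xi)=0$.]

By 1.5(2), some $p_3\le p,p_2$ realizes $d_3$. So $(p_3,f\cup f_2)$ extends $(p,f)$ and forces that the generic filter meets $\dot D$. $\square_{1.6}$

Let $\mathbb K$ be the set of members of $\mathcal K$ of length $<\lambda$, ordered by end extension. It is a subset of $H(\lambda)$, and chains of length $<\lambda$ have their direct limits as bounds. So $\mathbb K$ has cardinality $\lambda$, preserves cofinalities and $(\otimes)$, and does not change $H(\lambda)$.

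Let $V_1$ be an extension by $\mathbb K$, and let $\bar Q$ be the limit of the generic filter. We can always append the trivial forcing, so $\bar Q$ has length $\lambda$. For iterations of length $<\lambda$, Definitions 1.1 and 1.3 depend only on $H(\lambda)$. Hence $\bar Q\in\mathcal K^{V_1}$. Put $P=P_\lambda$.

**1.7 Claim.** The following hold in $V_1$.

1) The bounded $\beta<\lambda$ of cofinality $\mu$ form a stationary set.

2) $P$ forces $2^{\aleph_0}=\lambda=\lambda^{<\lambda}$. It also forces Martin's Axiom for c.c.c. forcing notions of cardinality $<\mu$ and families of fewer than $\lambda$ dense sets.

3) Let $\alpha_*<\lambda$, $p^*$ and a name of a pattern be as in 1.3(2). Let $\langle X_\eta:\eta<\mu\rangle$ be such that, for every $\eta<\mu$ and $\alpha\in[\alpha_*,\lambda)$, the set $X_\eta$ contains a name which is $\eta$-fresh over $\alpha$. Then $\bar Q$ carries a run of length $\mu$ with $\dot h_\eta\in X_\eta$ for all $\eta$, and with $\dot Q_{\alpha_\mu}=\dot C_\mu$.

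*Proof.* 1) Given a condition of $\mathbb K$ and a name of a club, build a continuous chain of $\mu$ extensions. Let each successor member force into the club an ordinal between the length of its predecessor and its own length. Append the trivial forcing to the limit.

2) A name of a forcing notion $S$ on an ordinal $<\mu$, together with names of fewer than $\lambda$ dense sets, involves only some $P_\alpha$ with $\alpha<\lambda$. These names belong to $V$. By density in $\mathbb K$, some later iterand is the following: the family of finite subsets of $S$ having a lower bound (copied to $S\times\{0\}$) if $S$ is c.c.c. at that stage, and the trivial forcing otherwise. If $S$ is c.c.c. in the final model, this iterand adds the required filter.

In particular $2^{\aleph_0}\ge\lambda$. The upper bounds follow by counting names.

3) By the c.c.c., each $\eta$-fresh name is a $P_{\alpha'}$-name for some $\alpha'<\lambda$, and belongs to $V$. Start with any condition of $\mathbb K$ which forces the assumptions, decides $\alpha_*$, $p^*$ and the name of the pattern, and has length $\alpha_0\ge\alpha_*$.

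Suppose we have reached a condition of length $\alpha_\eta$ carrying a run of length $\eta<\mu$. Append $\dot C_\eta$, using 1.6. Extend further to decide some $\dot h_\eta\in X_\eta$ which is $\eta$-fresh over $\alpha_\eta$. Make the length $\alpha_{\eta+1}$ so large that $\dot h_\eta$ is a $P_{\alpha_{\eta+1}}$-name. At limit stages take limits. After $\mu$ steps append $\dot C_\mu$, again using 1.6. The resulting condition forces the conclusion. $\square_{1.7}$

**1.8 Theorem.** Assume $(\otimes)$. The forcing $\mathbb K*\dot P$ preserves cardinals and cofinalities, and forces:

(a) $2^{\aleph_0}=\lambda=\lambda^{<\lambda}$;

(b) Martin's Axiom for c.c.c. forcing notions of cardinality $<\mu$ and families of fewer than $\lambda$ dense sets;

(c) every $\mu$-c.c. forcing notion is $\lambda$-Knaster;

(d) the product of a $\mu$-c.c. forcing notion and a $\lambda$-c.c. forcing notion is $\lambda$-c.c.

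Under GCH, $(\otimes)$ holds for every regular uncountable $\mu$ and $\lambda=\mu^+$, in particular for $\mu=\aleph_1$ and $\lambda=\aleph_2$.

*Proof.* Clauses (a) and (b) are 1.7(2), and (d) follows at once from (c). To prove (c) we take $V_1$ as the ground model and call it $V$.

Suppose (c) fails in some extension by $P$. In the completion of a counterexample, take the complete subalgebra generated by $\lambda$ conditions witnessing the failure. It has cardinality $\lambda^{<\mu}=\lambda$. So there are $p^\circ\in P$ and names such that $p^\circ$ forces:

> $\dot B$ is a complete $\mu$-c.c. Boolean algebra whose set of members is $\lambda$; the elements $\dot x_\alpha\in\dot B$, $\alpha<\lambda$, are nonzero; and there is no $A\in[\lambda]^\lambda$ for which $\{\dot x_\alpha:\alpha\in A\}$ is linked.

By $(\otimes)$ there is a continuous chain $\langle M_i:i<\lambda\rangle$ of elementary submodels of $(H(\chi),\in)$ of cardinality $<\lambda$, with $i\subseteq M_i$ and ${}^{\mu>}M_i\subseteq M_{i+1}$. We let $M_0$ contain $\mu,\bar Q,p^\circ,\dot B$ and $\langle\dot x_\alpha:\alpha<\lambda\rangle$. By 1.7(1), choose a bounded $\beta$ of cofinality $\mu$ such that $M=M_\beta$ satisfies $M\cap\lambda=\beta$. Then ${}^{\mu>}M\subseteq M$ and $M\cap P=P_\beta$.

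We shall use elementarity in this form: if a statement about $\alpha$ with parameters in $M$ holds on $[\alpha_*,\beta)$, where $\alpha_*<\beta$, then it holds on $[\alpha_*,\lambda)$.

Fix a generic $G_\beta$ containing $p^\circ$. Work in $V[G_\beta]$, and put $T=P/G_\beta$ and $\dot x=\dot x_\beta$. By the c.c.c. and the closure of $M$ we have:

$(*)_1$ Every name in $M$ of an ordinal $<\lambda$ is decided by $G_\beta$, with value $<\beta$. So $\beta$ is the set of members of a subalgebra $B_0\in V[G_\beta]$ of $\dot B$. Every sequence in $V[G_\beta]$ of fewer than $\mu$ ordinals below $\beta$ has a $P_\beta$-name in $M$.

$(*)_2$ For $t\in T$ there is a least $b(t)\in B_0$ such that $t\Vdash\dot x\le b(t)$.

[Why? Let $J=\{z\in B_0:t\Vdash z\wedge\dot x=0\}$, and let $A$ be a maximal family of pairwise disjoint nonzero members of $J$. Then $|A|<\mu$. By $(*)_1$, the supremum of $A$ in $\dot B$ has a name in $M$, so it is forced to be a fixed $a\in B_0$. By distributivity $a\in J$. By the maximality of $A$, $a$ is the largest member of $J$. Let $b(t)$ be its complement.]

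So $s\le t$ implies $b(s)\le b(t)$. For $z\in B_0$, the condition $t$ forces $z\wedge\dot x=0$ iff $z\wedge b(t)=0$.

Call a $\mu$-model $N\in V$ *suitable* if it contains $\bar Q,\beta,p^\circ,\dot B$ and $\dot x$. Then $T,B_0,b\in N[G_\beta]$ and $T\cap N[G_\beta]=T\cap N$. Claim 1.2 applies to $T\cap N$.

Our aim is the following statement in $V$.

$(\boxtimes)$ There are $\alpha_*$, $p^*\le p^\circ$ and a name of a pattern as in 1.3(2), and sets $Y_\eta$ ($\eta<\mu$) of pairs of names, such that:

- for every $(\dot h,\dot y)\in Y_\eta$, $p^*$ forces that $\dot h$ is a filter on $R_\eta$ and that $\dot y\in\dot B$ is nonzero;
- for every $\alpha\in[\alpha_*,\lambda)$ there is $(\dot h,\dot y)\in Y_\eta$ with $\dot h$ $\eta$-fresh over $\alpha$;
- if $\xi<\eta$, $(\dot h,\dot y)\in Y_\xi$ and $(\dot h',\dot y')\in Y_\eta$, then $p^*$ forces "if $\dot h,\dot h'$ are joined then $\dot y\wedge\dot y'=0$".

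This gives a contradiction. Indeed, 1.7(3) yields a run of length $\mu$ with $(\dot h_\eta,\dot y_\eta)\in Y_\eta$ for suitable $\dot y_\eta$, and with $\dot Q_{\alpha_\mu}=\dot C_\mu$. Below $p^*$, this iterand covers $\mu$ by countably many cliques. One of them, $H$, has cardinality $\mu$. Then $\{y_\eta:\eta\in H\}$ is an antichain of cardinality $\mu$ in $B$.

**Case 1.** For every $t\in T$ there are $t^0,t^1\le t$ with $b(t^0)\wedge b(t^1)=0$.

Let $N$ be suitable. Let $R$ be a copy of $T\cap N$ on an ordinal $<\mu$, and transfer $b$ to $R$. Put
$$O=\{(s,t)\in R\times R:b(s)\wedge b(t)=0\},\qquad k=1.$$
By the elementarity of $N[G_\beta]$, this is a pattern.

By 1.2, the copy $g$ of $G\cap N$ is generic for $R$ over $V[G_\beta]$. Each $t\in R$ is forced into $g$ by the corresponding member of $T$, and $x\le b(t)$ for all $t\in g$. Since $\mathrm{Fn}(\eta,1)$ is directed, $g\times\mathrm{Fn}(\eta,1)$ is generic for $R_\eta$ over $V[G_\beta]$.

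By $(*)_1$, the objects $R$, $O$ and $b:R\to\beta$ have names in $M$. Choose $p^*\le p^\circ$ in $G_\beta$ forcing the facts above. Choose $\alpha_*<\beta$ such that $p^*$ and these names involve only $P_{\alpha_*}$.

In $V$, let $Y_\eta$ be the set of pairs $(\dot h,\dot y)$ such that $p^*$ forces: "$\dot h$ is a filter on $R_\eta$, and $0\ne\dot y\le\dot b(t)$ for all $(t,\sigma)\in\dot h$". The first and third demands of $(\boxtimes)$ are clear. We have just verified the second for $\alpha\in[\alpha_*,\beta]$. Its parameters are in $M$, so it holds for all $\alpha\in[\alpha_*,\lambda)$.

**Case 2.** There is $t^\circ\in T$ such that $b(s)\wedge b(t)\ne0$ for all $s,t\le t^\circ$.

Choose in $V$ an increasing continuous chain $\langle N_\xi:\xi<\mu\rangle$ of suitable models with $t^\circ\in N_0$ and $N_\xi\in N_{\xi+1}$. Let
$$T_\xi=\{t\in T\cap N_\xi:t\le t^\circ\}.$$

$(*)_3$ For every $\xi<\mu$ there are $z_\xi\in B_0$ and $s_\xi\le t^\circ$ in $T$ such that $z_\xi\wedge b(s_\xi)=0$, while $z_\xi\wedge b(t)\ne0$ for every $t\in T_\xi$.

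[Why? Let $G\supseteq G_\beta$ be generic with $t^\circ\in G$, and put
$$X=\{\alpha<\lambda:x_\alpha\wedge b(t)\ne0\text{ for all }t\in T_\xi\}.$$
By $(*)_1$, the set $\{b(t):t\in T_\xi\}$ belongs to $M[G]$, and hence so does $X$. Also $\beta\in X$: if some $s\le t^\circ$ forced $\dot x\wedge b(t)=0$ with $t\in T_\xi$, then $b(s)\wedge b(t)=0$, contrary to the case assumption.

Choose in $M[G]$ a maximal $A\subseteq X$ such that $\{x_\alpha:\alpha\in A\}$ is linked. As $p^\circ\in G$, we have $|A|<\lambda$, so $A\subseteq\beta$. By maximality, $x_\alpha\wedge x_\beta=0$ for some $\alpha\in A$. Let $z_\xi=x_\alpha\in B_0$, and let $s_\xi\le t^\circ$ force $z_\xi\wedge\dot x=0$.]

We choose the sequence of pairs $(z_\xi,s_\xi)$ in $V[G_\beta]$. By elementarity we may take $z_\xi\in N_{\xi+1}$. Let $\dot c(\xi)$ be $0$ if $z_\xi\wedge\dot x=0$, and $1$ otherwise.

$(*)_4$ If $s\in T$, $t\in T_\xi$ and $s\le t$, then there is $t'\le t$ in $T_\xi$ all of whose extensions in $T_\xi$ are compatible with $s$ in $T$.

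[Why? Otherwise the conditions incompatible with $s$ are dense below $t$ in $T\cap N_\xi$. A generic filter containing $s$ then contradicts 1.2.]

Apply $(*)_4$ to $s_\xi$ and $t^\circ$, obtaining $t_\xi\in T_\xi$. No extension of $t_\xi$ in $T_\xi$ decides $\dot c(\xi)$. It cannot force the value $0$, by $(*)_3$. It cannot force the value $1$, since it is compatible with $s_\xi$.

The chain is continuous and its members have cardinality $<\mu$. So by Fodor's lemma there are $t^*$ and a stationary $S\subseteq\mu$ such that $t_\xi=t^*$ for all $\xi\in S$.

$(*)_5$ If $t\in T_\xi$, $t\le t^*$ and $\sigma\in\mathrm{Fn}(S\setminus\xi,2)$, then some extension of $t$ forces $\sigma\subseteq\dot c$.

[Why? Let $\eta$ be the first member of $\mathrm{Dom}(\sigma)$. As $t\in T_\eta$, it does not decide $\dot c(\eta)$. By elementarity it has an extension in $T_{\eta+1}$ forcing $\dot c(\eta)=\sigma(\eta)$. Continue through $\mathrm{Dom}(\sigma)$.]

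$(*)_6$ If $t\in T_\xi$ and $t\le t^*$, then there is $\sigma\in\mathrm{Fn}(S\cap\xi,2)$ such that, for every $\sigma'\supseteq\sigma$ in $\mathrm{Fn}(S\cap\xi,2)$, some $t'\le t$ in $T_\xi$ forces $\sigma'\subseteq\dot c$.

[Why? By elementarity it is enough to find $t'$ in $T$. We use induction on $\xi$. If $S\cap\xi=\emptyset$ there is nothing to prove. If $\xi$ is a limit, then $t\in T_\eta$ for some $\eta<\xi$, and the $\sigma$ obtained at $\eta$ works by $(*)_5$.

Let $\xi=\eta+1$ with $S\cap\xi\ne\emptyset$, so that $t^*\in T_\eta$. Extend $t$ within $T_\xi$ so that it decides $\dot c(\eta)$. By $(*)_4$, choose $\bar t\le t^*$ in $T_\eta$ all of whose extensions in $T_\eta$ are compatible with $t$. Take the function which the induction hypothesis gives for $\bar t$. If $\eta\in S$, add to it the decided value at $\eta$. The result is the required $\sigma$.]

Let $\xi\in S$, and let $D\in V[G_\beta]$ be dense in $\mathrm{Fn}(S\cap\xi,2)$. By $(*)_6$, the conditions forcing that $\dot c$ extends a given member of $D$, as that member varies, are dense below $t^*$ in $T_\xi$. By 1.2, every generic filter containing $t^*$ contains one of them.

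Now keep only the $z_\xi$ with $\xi\in S$, and renumber them and $\dot c$ by $\mu$ in increasing order. Using also $(*)_5$, we get:

$(*)_7$ For every $\eta<\mu$, $t^*$ forces that $\dot c\restriction\eta$ is generic for $\mathrm{Fn}(\eta,2)$ over $V[G_\beta]$. For every $\sigma\in\mathrm{Fn}(\mu,2)$, some extension of $t^*$ forces $\sigma\subseteq\dot c$.

Choose $P_\beta$-names $\langle\dot z_\xi:\xi<\mu\rangle$ and $p^*\le p^\circ,t^*\restriction\beta$ in $G_\beta$ forcing $(*)_7$. Every proper initial segment of this sequence of names belongs to $M$. Let $\alpha_*<\beta$ be such that $p^*\in P_{\alpha_*}$. We use the pattern in which $R$ has one member, $O=R\times R$ and $k=2$. Generic filters on $R_\eta$ are identified with functions from $\eta$ to $2$.

Return to $V$ and fix $\eta<\mu$. Consider the following statement about $\alpha$.

$(*)_8$ There are names $\dot h,\dot y$ such that $p^*$ forces:

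(i) $\dot h:\eta\to2$, $\dot y\le\dot z_\eta$, and $\dot y\wedge\dot z_\xi=0$ whenever $\dot h(\xi)=0$;

(ii) if $\dot y\ne0$, then $\dot h$ is generic over $V[G_\alpha]$;

(iii) for every $\sigma\in\mathrm{Fn}(\eta,2)$, some member of $P/G_\alpha$ forces "$\dot y\ne0$ and $\sigma\subseteq\dot h$".

By $(*)_7$, this holds for $\alpha\in[\alpha_*,\beta]$. Take $\dot h=\dot c\restriction\eta$, and let $\dot y$ be $\dot z_\eta\wedge\dot x$ if $t^*\in G$ and $0$ otherwise. For (iii), use $\sigma\cup\{(\eta,1)\}$. The parameters of $(*)_8$ are in $M$, so it holds for all $\alpha\in[\alpha_*,\lambda)$.

It remains to make $\dot y$ nonzero. Given $\alpha$, choose $\alpha=\alpha^0<\alpha^1<\cdots$ below $\lambda$ and witnesses $(\dot h^n,\dot y^n)$ to $(*)_8$ for $\alpha^n$. Do this so that $\dot h^n$ and the truth value of "$\dot y^n\ne0$" are decided by $G_{\alpha^{n+1}}$.

Every extension of $p^*$ in $P_{\sup_n\alpha^n}$ lies in some $P_{\alpha^n}$. By (iii), it has an extension in $P_{\alpha^{n+1}}$ forcing $\dot y^n\ne0$. So $p^*$ forces that some $\dot y^n$ is nonzero. Let $(\dot h,\dot y)$ name the pair $(\dot h^n,\dot y^n)$ for the first such $n$. Then $\dot h$ is $\eta$-fresh over $\alpha$, by (ii) and by (iii) for $n=0$.

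Let $Y_\eta$ consist of the pairs obtained in this way. The first two demands of $(\boxtimes)$ hold. For the third, let $\xi<\eta$, $(\dot h,\dot y)\in Y_\xi$ and $(\dot h',\dot y')\in Y_\eta$. If $h,h'$ are joined, then $h'(\xi)=0$. By (i), $y'\wedge z_\xi=0$ and $y\le z_\xi$, so $y\wedge y'=0$.

Thus $(\boxtimes)$ holds in both cases. $\square_{1.8}$

**1.9 Remark.** Let $\lambda=\mu^+$. In (c) and (d), "$\mu$-c.c." cannot be replaced by "$\mu^+$-c.c.", since the $\mathrm{cf}(2^{\aleph_0})$-c.c. is not productive [To85]. In the presence of (c), clause (b) cannot be extended to forcing notions of cardinality $\mu$. That would give $\mathfrak b=\lambda$, and in ZFC there is a c.c.c. forcing notion of cardinality $\mathfrak b$ with no linked subset of cardinality $\mathfrak b$ [To86].

## §2 What cannot be had without large cardinals

First we show that clause (c) of [Sh481, 1.4] cannot be added to 1.8. Recall that for regular $\lambda>\aleph_1$, $\square(\lambda)$ holds unless $\lambda$ is weakly compact in $L$ (Jensen; see [To87]).

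**2.1 Claim.** Assume $\aleph_1<\lambda=\mathrm{cf}(\lambda)\le2^{\aleph_0}$ and $\square(\lambda)$. Then some $\lambda$-c.c. forcing notion has a set of $\lambda$ conditions with no uncountable linked subset.

*Proof.* By [LHR], $\square(\lambda)$ gives $u:[\lambda]^2\to\omega$ such that:

- $u(\alpha,\beta)\le\max\{u(\alpha,\gamma),u(\beta,\gamma)\}$ whenever $\alpha<\beta<\gamma$;
- for every $n<\omega$, among any $\lambda$ pairwise disjoint finite subsets of $\lambda$ there are two, $a$ and $a'$, such that $u>n$ on $a\times a'$.

Fix distinct $r_\alpha\in{}^\omega2$ for $\alpha<\lambda$. Let $\Delta(\alpha,\beta)$ be the first place where $r_\alpha$ and $r_\beta$ differ. Let $Q$ consist of the finite subsets of $\lambda$ on whose pairs $u>\Delta$, ordered by reverse inclusion.

A set of $\aleph_1$ ordinals below $\lambda$ is bounded by some $\gamma<\lambda$. It has an infinite subset on which $u(\cdot,\gamma)$ has a constant value $n$. On this subset $u\le n$, while some pair has $\Delta\ge n$. So no uncountable set of singletons is linked.

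For the $\lambda$-c.c., by the $\Delta$-system lemma it suffices to consider $\lambda$ pairwise disjoint conditions of the same size $m$. View them as points of $({}^\omega2)^m$. Choose two of them, $a$ and $a'$, every neighbourhood of which contains $\lambda$ of the conditions. Choose $n$ such that their $2m$ reals have distinct restrictions to $n$. From the family choose distinct $a_i,a'_i$ ($i<\lambda$) with the same restrictions to $n$ as $a,a'$ respectively. For some $i\ne j$ we have $u>n$ between $a_i\cup a'_i$ and $a_j\cup a'_j$. Then $a_i\cup a'_j\in Q$. $\square_{2.1}$

Next we turn to the values of the continuum omitted in §1.

**2.2 Claim.** Assume $\kappa>\mathrm{cf}(\kappa)=\aleph_0$, $\square_\kappa$, and $2^{\aleph_0}=2^\kappa=\kappa^+=\lambda$. Then there are a c.c.c. $P$ and a $\lambda$-c.c. $Q$ such that $P\times Q$ is not $\lambda$-c.c.

*Proof.* By $\square_\kappa$ there are increasing $f_\alpha\in{}^\omega\kappa$, $\alpha<\lambda$, with the following property (Shelah; see [CFM]). For every $\gamma<\lambda$, the ranges of the $f_\alpha$, $\alpha<\gamma$, can be made pairwise disjoint by removing a finite set from each.

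On $Z={}^\omega\kappa\times{}^\omega2$, call $(f,r)$ and $(f',r')$ *adjacent* if for some $e<\omega$ we have $f\restriction e=f'\restriction e$ and $r\restriction e\ne r'\restriction e$. This is an open graph on a space of weight $\kappa$. We apply to it Todorcevic's diagonalization for open colourings [To89].

List the closed subsets of the finite powers of $Z$ as $\langle F_\xi:\xi<\lambda\rangle$. Write $F_\xi(\bar z)=\{z:\bar z^\frown z\in F_\xi\}$. Choose $z_\alpha=(f_\alpha,r_\alpha)$ recursively, outside every independent set of the form $F_\xi(\bar z)$, where $\xi<\alpha$ and $\bar z$ is a finite, possibly empty, sequence of earlier points. This is possible because there are fewer than $\lambda$ such sets, and each excludes at most one value of $r_\alpha$.

Let $P$ and $Q$ consist of the finite independent sets and the finite cliques in $\{z_\alpha:\alpha<\lambda\}$, respectively. The pairs $(\{z_\alpha\},\{z_\alpha\})$ form an antichain in $P\times Q$.

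*$P$ is c.c.c.* It suffices to consider pairwise disjoint conditions $\{(f^i_l,r^i_l):l<m\}$, $i<\omega_1$. After thinning out there is $n$ such that:

- the values $f^i_l(n)$ are all distinct;
- $r^i_l\restriction n$ does not depend on $i$;
- the sets $\{f^i_l\restriction e:l<m,\ e\le n\}$ form a $\Delta$-system, and each member of the root occupies the same positions $(l,e)$ for all $i$.

Suppose $i\ne j$ and $f^i_l\restriction e=f^j_{l'}\restriction e$. Then $e\le n$ and this sequence lies in the root, so it equals $f^i_{l'}\restriction e$. Hence $r^i_l\restriction e=r^i_{l'}\restriction e=r^j_{l'}\restriction e$. So any two of the remaining conditions are compatible.

*$Q$ is $\lambda$-c.c.* Given $\lambda$ conditions, we may assume that they are pairwise disjoint and have the same size $m$. We may also assume that the same basic open sets witness the adjacencies inside each of them. List each condition by increasing index. It now suffices to show that any family of $\lambda$ pairwise disjoint $m$-tuples, listed in this way, contains two which are coordinatewise adjacent. We prove this by induction on $m$.

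Let $F_\xi$ be the closure of the family. If $m=1$, then $F_\xi$ contains some $z_\alpha$ with $\alpha>\xi$, so it is not independent. By openness, neither is the family.

Let $m>1$. For $\lambda$ of the tuples $\bar z^\frown z_\alpha$ we have $\alpha>\xi$, so $F_\xi(\bar z)$ is not independent. It therefore meets two basic open sets $U^0,U^1$ such that every point of $U^0$ is adjacent to every point of $U^1$. The same $U^0,U^1$ serve for $\lambda$ tuples. By induction, two of these have coordinatewise adjacent initial parts $\bar z^0,\bar z^1$. Choose neighbourhoods $W^0,W^1$ of $\bar z^0,\bar z^1$ witnessing this. Both $W^0\times U^0$ and $W^1\times U^1$ meet $F_\xi$, so both contain members of the family. These two members are as required. $\square_{2.2}$

**2.3 Conclusion.** Assume $V=L$, and let $\lambda$ be regular and uncountable. The following are equivalent.

(a) $\lambda$ is not the successor of a cardinal of cofinality $\aleph_0$.

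(b) In some cardinal preserving forcing extension, $2^{\aleph_0}=2^{<\lambda}=\lambda$ and every c.c.c. forcing notion is $\lambda$-Knaster.

(c) In some cardinal preserving forcing extension, $2^{\aleph_0}=2^{<\lambda}=\lambda$ and c.c.c. times $\lambda$-c.c. is $\lambda$-c.c.

*Proof.* By GCH, (a) gives $(\otimes)$ with $\mu=\aleph_1$, so 1.8 gives (b). Clearly (b) implies (c). If $\lambda=\aleph_1$, then (c) fails by [Ga]. If $\lambda=\kappa^+$ with $\kappa>\mathrm{cf}(\kappa)=\aleph_0$, then $\square_\kappa$ holds in $L$ and in its cardinal preserving extensions, so (c) fails by 2.2. $\square_{2.3}$

## References

[BJZ] B. Balcar, T. Jech and J. Zapletal, Semi-Cohen Boolean algebras, *Ann. Pure Appl. Logic* 87 (1997), 187–208.

[CFM] J. Cummings, M. Foreman and M. Magidor, Squares, scales and stationary reflection, *J. Math. Log.* 1 (2001), 35–98.

[Ga] F. Galvin, Chain conditions and products, *Fund. Math.* 108 (1980), 33–48.

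[LHR] C. Lambie-Hanson and A. Rinot, Knaster and friends III: Subadditive colorings, *J. Symbolic Logic* 88 (2023); arXiv:2106.10730.

[Sh481] S. Shelah, Was Sierpiński right? III. Can continuum-c.c. times c.c.c. be continuum-c.c.?, *Ann. Pure Appl. Logic* 78 (1996), 259–269; arXiv:math/9509226.

[Sh546] S. Shelah, Was Sierpiński right? IV, *J. Symbolic Logic* 65 (2000), 1031–1054; arXiv:math/9712282.

[To85] S. Todorcevic, Remarks on chain conditions in products, *Compositio Math.* 55 (1985), 295–302.

[To86] S. Todorcevic, Remarks on cellularity in products, *Compositio Math.* 57 (1986), 357–372.

[To87] S. Todorcevic, Partitioning pairs of countable ordinals, *Acta Math.* 159 (1987), 261–294.

[To89] S. Todorcevic, *Partition Problems in Topology*, Contemp. Math. 84, Amer. Math. Soc., 1989.
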